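# Finite-time blow-up for the gradient flow of anisotropic interaction functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** An interaction functional whose kernel has Coulomb homogeneity generates a gradient flow on probability measures. When the kernel is isotropic and repulsive, a maximum principle keeps the density bounded. We prove that every smooth anisotropy, however weak, destroys this property. In any dimension $N\ge2$ and for any $C^3$ confinement, there are Hölder continuous, compactly supported probability densities whose evolution becomes unbounded in finite time. They are dense among probability densities in every $L^p$, $p<\infty$. The same holds for the glide of edge dislocations of one sign. The proof prescribes the singularity and solves the equation backwards in time.

## 1. Introduction

*Setting and main result.* Let $N\ge2$. This paper concerns the functional
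$$\mathscr E(\nu)=\iint W(x-y)\,d\nu(y)\,d\nu(x)+\int V\,d\nu \tag{1.1}$$
and the regularity of its Wasserstein gradient flow
$$\partial_t\mu=\operatorname{div}\big(\mu\,\nabla(2W*\mu+V)\big). \tag{1.2}$$
Our hypotheses are
$$V\in C^3(\mathbb R^N), \tag{HV}$$
and, for an even function $\Psi\in C^\infty(\mathbb S^{N-1})$,
$$W(x)=\frac{\Psi(x/|x|)}{|x|^{N-2}}\quad(N\ge3),\qquad W(x)=-\log|x|+\Psi(x/|x|)\quad(N=2). \tag{HW}$$
The case of main interest is the one studied by Bullion-Gauthier and Xiao [4], where $\Psi>0$ and
$$\mathscr F(W)(\xi)=\frac{m(\xi/|\xi|)}{|\xi|^2},\qquad 0<m_0\le m\le m_1. \tag{HFW}$$
The interaction is then repulsive and $\mathscr E$ is convex. The standard example, for $N\geq3$, is $W_\alpha=|x|^{2-N}+\alpha x_1^2|x|^{-N}$ with $-1<\alpha<N-2$. Our proofs do not use these sign conditions.

A *classical solution* on $[0,T)$ is a continuous distributional solution $\mu\ge0$ such that, on each $[0,T']$ with $T'<T$, the functions $\mu(t)$ are bounded in some Hölder space and supported in a fixed ball. Its velocity is $C^1$ in space. It is determined by $\mu(0)$, even among bounded, compactly supported weak solutions (Appendix A).

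For the Coulomb kernel, $-\Delta W=c\,\delta_0$ with $c>0$. The density then satisfies $\dot\mu=\mu(\Delta V-2c\mu)$ along trajectories, so
$$\|\mu(t)\|_\infty\le\max\Big\{\|\mu(0)\|_\infty,\ \frac{\sup\Delta V}{2c}\Big\}. \tag{1.3}$$
No anisotropic kernel admits a bound of this kind.

**Theorem 1.1.** *Assume (HV) and (HW), with $\Psi$ not constant. There are a positive function $h\in C^\infty(\mathbb S^{N-1})$ and numbers $\gamma_0,\vartheta>0$, depending only on $W$, with the following property.*

*Let $0<\gamma<\gamma_0$. Let $\mu^*\ge0$ be compactly supported, locally Lipschitz in $\mathbb R^N\setminus\{0\}$, and such that*
$$\mu^*(x)-\gamma|x|^{-\gamma}h(x/|x|)\quad\text{is Lipschitz near }0 .$$
*Then, for every sufficiently small $T>0$, equation (1.2) has a classical solution on $[0,T)$ such that:*

1. *$\mu(t)\in C_c^{\vartheta\gamma}(\mathbb R^N)$ for $0\le t<T$;*
2. *$\mu(t)\to\mu^*$ in $L^p$ as $t\to T$, for $1\le p<N/\gamma$;*
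3. *$\Lambda^{-1}(T-t)^{-1}\le\|\mu(t)\|_\infty\le\Lambda(T-t)^{-1}$ for some constant $\Lambda$.*

Since $\mu^*\notin L^{N/\gamma}$, the $L^p$ norms with $p\ge N/\gamma$ blow up as well.

**Corollary 1.2.** *Under the same assumptions, let $1\le p<\infty$, let $f\in L^p$ be a probability density, and let $\varepsilon>0$. There is a Hölder continuous, compactly supported probability density $\mu_0$ with $\|\mu_0-f\|_p<\varepsilon$ whose classical solution becomes unbounded before time $\varepsilon$.*

In the setting of [4], the minimizer of $\mathscr E$ belongs to $L^2$. Every $L^2$ neighbourhood of it therefore contains data that blow up.

Edge dislocations in a crystal interact through $W_{\rm edge}=-\log|x|+x_1^2/|x|^2$ and move only along their slip direction. Their density solves
$$\partial_t\mu=\partial_1\big(\mu\,\partial_1(2W_{\rm edge}*\mu+V)\big)\quad\text{in }\mathbb R^2. \tag{1.4}$$
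For $V=0$, this is the model of Groma and Balogh [13] with dislocations of one sign.

**Theorem 1.3.** *Under (HV), the conclusions of Theorem 1.1 and Corollary 1.2 hold for equation (1.4).*

*Motivation and previous results.* The Coulomb flow describes vortex densities in superconductors and aggregation with Newtonian repulsion. Its global theory was developed by Lin and Zhang [15], Ambrosio and Serfaty [2], and Bertozzi, Laurent, and Léger [3], among others, and bounds such as (1.3) are central to it. Boundedness of the density is also a basic hypothesis in the mean-field limit of Serfaty [20].

Anisotropic kernels came to the subject from dislocation theory, through Mora, Rondi, and Scardia [19]. For quadratic $V$, the minimizers are known explicitly in many cases; see Carrillo *et al.* [8] and Carrillo and Shu [9]. For general $V$, the article [4] proves that the minimizer lies in $L^2$. Its authors identify the loss of superharmonicity as the main obstacle, and they ask how much more integrability holds.

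The same issue arises for the flow. Under (HFW), the entropy inequality
$$\frac{d}{dt}\int\mu\log\mu\le-c\|\mu\|_2^2+\int\mu\,\Delta V$$
gives a space-time $L^2$ bound, which is the dynamic counterpart of the theorem in [4]. The question is whether anything replaces (1.3).

The results we know of concern existence and special solutions. Carrillo and Shu [9] found global solutions of elliptic shape that converge to the minimizer. A variational approach to an anisotropic equation of this type is the subject of the recent preprint [7]. For the Groma–Balogh system, Cannone, El Hajj, Monneau, and Ribaud [5] constructed global weak solutions, and El Hajj [11] proved short-time well-posedness in Hölder spaces. For the non-conservative transport equation with the same velocity laws, the supremum norm is conserved, and the Hölder theory is due to Cantero [6]. To our knowledge, no blow-up of classical solutions was known for (1.4), or for (1.2) with a kernel satisfying (HFW).

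Two limitations should be stated. The Hölder exponent of our data is small, and we do not obtain blow-up from $C^1$ data. Also, our theorems concern the flow and say nothing about the integrability of the minimizer itself.

*Comments on the proof of Theorem 1.1.* Mass spread over many scales produces, near the origin, an almost linear velocity whose gradient is much larger than the density. We borrow this mechanism from incompressible fluids. The extraction of the linear term goes back to Kiselev and Šverák [14]. The use of a small Hölder exponent as a perturbation parameter, leading to a model of Riccati type, is due to Elgindi [12]; see also Córdoba, Martínez-Zoroa, and Zheng [10].

Two difficulties remain. The first is to find a distribution of mass that compresses the origin fast enough, although the interaction is repulsive and may be arbitrarily close to the Coulomb one. The Hessian of $W$ has mean zero on spheres. By duality, a positive angular profile can then produce *any* prescribed symmetric strain, unless $W$ is a linear image of the Coulomb kernel. These exceptional kernels, and equation (1.4), are treated with an explicit family of profiles.

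The second difficulty is that the collapse may be unstable, and $W$ need not have any symmetry, beyond evenness, that would remove unstable directions. We avoid a stability analysis by starting at the singular time, a device familiar from dispersive equations (see Merle [18]). Backwards in time, each scale influences the motion only over a bounded range of the self-similar variable, up to a small tail. A Gronwall argument then suffices.

Section 2 contains the estimates on the kernel. Section 3 studies the system of ordinary differential equations that governs the collapse. The solutions are constructed in Section 4.

## 2. First estimates

Equations (1.2) and (1.4) both have the form
$$\partial_t\mu=\operatorname{div}\big(\mu\,(K*\mu+b)\big), \tag{2.1}$$
where
$$K\in C^\infty(\mathbb R^N\setminus\{0\};\mathbb R^N)\text{ is odd and homogeneous of degree }1-N,\qquad b\in C^2(\mathbb R^N;\mathbb R^N). \tag{HK}$$
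We write $k=\nabla K$. This matrix field is even and homogeneous of degree $-N$. Matrices carry the operator norm, $\mathbb S=\mathbb S^{N-1}$, and functions on $\mathbb S$ are extended as $0$-homogeneous functions. We let $E$ be $|x|^{2-N}$ if $N\ge3$ and $-\log|x|$ if $N=2$.

**Lemma 2.1.** *We have $\int_{\mathbb S}k=0$. If $f$ is homogeneous of degree $-N$ and integrable on $\mathbb S$, and $\det A>0$, then*
$$\int_{\mathbb S}f(A\theta)\,d\theta=\frac1{\det A}\int_{\mathbb S}f .$$

*Proof.* The first claim follows from the divergence theorem on an annulus, where the two boundary terms cancel. For the second, polar coordinates give $\int_{\mathbb S}f=\int_{\{1<\|x\|<e\}}f\,dx$ for every norm $\|\cdot\|$. It remains to change variables. ∎

For $0<\beta<1$ and $x\ne0$, we use the scale-invariant Hölder norm
$$[f]_x=|f(x)|+\sup_{0<|x'-x|\le|x|/2}\ |f(x')-f(x)|\Big(\frac{|x|}{|x'-x|}\Big)^{\beta}.$$

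**Lemma 2.2.** *Let $F>0$ satisfy $F(r)\le\max\{r/r',r'/r\}^{1/2}F(r')$ for all $r,r'>0$. Let $f$ be compactly supported, with $[f]_x\le F(|x|)$ for $x\ne0$. Then $K*f$ is continuous, and it is $C^1$ away from $0$. For $|x'-x|\le|x|/2$,*
$$\Big|\nabla(K*f)(x)-\int_{|y|>|x|}k(y)f(y)\,dy\Big|\le CF(|x|), \tag{2.2}$$
$$|\nabla(K*f)(x')-\nabla(K*f)(x)|\le CF(|x|)\Big(\frac{|x'-x|}{|x|}\Big)^\beta. \tag{2.3}$$
*The constant $C$ depends only on $K$ and $\beta$.*

*Proof.* By scaling, we may assume $|x|=1$ and $F(1)=1$. Then $|f(y)|\le\max\{|y|,1/|y|\}^{1/2}$. In particular, $f\in L^q$ for some $q>N$, so $K*f$ is continuous.

Let $\psi$ be a cut-off equal to $1$ on $\{1/4\le|y|\le2\}$ and supported in $\{1/8<|y|<4\}$. Then $\|\psi f\|_{C^\beta}\le C$. The Schauder estimate for singular integrals [16, Chapter 4] gives $\|\nabla(K*(\psi f))\|_{C^\beta}\le C$.

Put $g=(1-\psi)f$. For $1/2\le|x'|\le3/2$,
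$$\nabla(K*g)(x')=\int k(x'-y)g(y)\,dy .$$
The gradient of this function is bounded by $C\int(1+|y|)^{-N-1}|f|\le C$, which proves (2.3). For (2.2), the region $|y|\le4$ contributes at most $C$ both to the last integral and to the integral in (2.2). For $|y|\geq4$ we use $|k(x-y)-k(y)|\le C|y|^{-N-1}$. ∎

## 3. A system for the strain

We begin with a formal computation, which ser/ves only as motivation. Let $\tau=T-t$, and start at $\tau=0$ from the density $\gamma|x|^{-\gamma}h$. At radius $r$, the integral in (2.2) has size $r^{-\gamma}$, whereas the error has size $\gamma r^{-\gamma}$. For small $\gamma$, the mass at that radius should therefore be moved by a linear map $A$. By scaling, $A$ should depend only on $s=\tau r^{-\gamma}$, and the velocity gradient should have the form $P(s)/\tau$. This leads to
$$sA'=PA,\qquad P'=\mathscr M_h(A),\qquad A(0)=I,\quad P(0)=0, \tag{3.1}$$
where, by Lemma 2.1,
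$$\mathscr M_h(A):=\int_{\mathbb S}k(A\theta)h(\theta)\,d\theta=\frac1{\det A}\int_{\mathbb S}k(\omega)h(A^{-1}\omega)\,d\omega. \tag{3.2}$$
The density at time $\tau$ should be of order $\gamma s/(\tau\det A)$. Since
$$s(\log\det A)'=\operatorname{tr}P, \tag{3.3}$$
the singularity should disappear if $\operatorname{tr}P$ eventually exceeds $1$.

We now study (3.1) for $h\in L^\infty(\mathbb S)$ of arbitrary sign. The system is equivalent to
$$A(s)=I+\int_0^s\Big(\frac1\zeta\int_0^\zeta\mathscr M_h(A(\zeta'))\,d\zeta'\Big)A(\zeta)\,d\zeta .$$
Picard iteration gives a unique maximal solution, which continues as long as $P$ stays bounded. On compact intervals, it depends continuously on $h\in L^1(\mathbb S)$. We call $h$ *admissible* if the solution is global and
$$\liminf_{s\to\infty}\operatorname{tr}P(s)>1 .$$

**Lemma 3.1.** *If some $h\in L^\infty(\mathbb S)$ is admissible, then some smooth positive function is admissible.*

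*Proof.* By (3.2), there is $C_0$ such that $|\mathscr M_g(A)|+|\operatorname{tr}\mathscr M_g(A)|\le C_0/\det A$ whenever $\|g\|_\infty\le\|h\|_\infty$. Choose $\delta>0$ with $\liminf\operatorname{tr}P>1+2\delta$. By (3.3), $s/\det A(s)\to0$. Hence, for some $s_0$,
$$\operatorname{tr}P(s_0)>1+2\delta,\qquad \frac{C_0s_0}{\det A(s_0)}<\delta^2 .$$
These inequalities persist when $h$ is replaced by a smooth $g$ that is close to $h$ in $L^1$ and satisfies $\|g\|_\infty\le\|h\|_\infty$.

Consider the solution for $g$ beyond $s_0$. As long as $\operatorname{tr}P\ge1+\delta$, we have $\det A(s)\ge\det A(s_0)(s/s_0)^{1+\delta}$. Thus $P$ and $\operatorname{tr}P$ vary by less than $\delta$. It follows that $g$ is admissible. By Lemma 2.1, adding a constant to $g$ does not change $\mathscr M_g$, so we can make $g$ positive. ∎

**Lemma 3.2.** *An admissible function exists if $K=2\nabla W$, with $W$ as in Theorem 1.1, and also if $K=2\,\partial_1W_{\rm edge}\,e_1$.*

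*Proof.* **Case 1: $K=2\nabla W$, and $I$ lies in the linear span of $\{k(\theta):\theta\in\mathbb S\}$.**

This span is the range of $h\mapsto\int_{\mathbb S}kh$, so we can choose $h$ with $\mathscr M_h(I)=I$. Since $\mathscr M_h(aI)=a^{-N}I$, the solution of (3.1) is
$$A=(1+Ns/2)^{2/N}I,\qquad P=\frac{s}{1+Ns/2}\,I .$$
Thus $\operatorname{tr}P\to2$.

In the other two cases we use the functions
$$h_\varepsilon(x)=\frac{x_1^2}{x_1^2+\varepsilon^2x_2^2}=\frac1{1+\varepsilon}+\frac{2\varepsilon}{(1+\varepsilon)^2}\sum_{j\ge1}\Big(\frac{\varepsilon-1}{\varepsilon+1}\Big)^{j-1}\cos2j\varphi, \tag{3.4}$$
where $\varphi$ is the polar angle of $(x_1,x_2)$. The expansion follows from $h_\varepsilon=\operatorname{Re}\big[\cos\varphi/(\cos\varphi+i\varepsilon\sin\varphi)\big]$. If $A=\operatorname{diag}(a_1,\dots,a_N)$, then $h_\varepsilon\circ A^{-1}=h_{\varepsilon a_1/a_2}$.

**Case 2: $K=2\nabla W$, and $I$ is not in that span.**

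There is a symmetric matrix $B\ne0$ such that $\operatorname{tr}(BD^2W)=0$ away from the origin. By homogeneity, $\operatorname{tr}(BD^2W)=c\,\delta_0$ in the sense of distributions. The function $\mathscr F(W)$ is smooth away from $0$, and there it satisfies
$$-(B\xi\cdot\xi)\,\mathscr F(W)(\xi)=c .$$
Since $W$ is not a polynomial, $c\ne0$. Hence $B$ is definite.

After a rotation, we therefore have $\nabla W=c'\nabla[E(Gx)]$, with $c'\ne0$ and $G$ diagonal and positive. Because $\Psi$ is not constant, $G$ is not scalar. We may assume that $G^2=\operatorname{diag}(b_1,\dots,b_N)$ with $b_1>b_2>0$.

On $\mathbb S$, the matrix $D^2E(\omega)$ is a positive multiple of $N\omega\otimes\omega-I$. Under the uniform measure, $\varphi$ is independent of $(\omega_3,\dots,\omega_N)$. Parity and (3.4) then give
$$\int_{\mathbb S}D^2E\;h_\varepsilon=c_N\frac{\varepsilon}{(1+\varepsilon)^2}\operatorname{diag}(1,-1,0,\dots,0),\qquad c_N>0 .$$
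Take $h(x)=\lambda h_\varepsilon(Gx)$ and $D=\operatorname{diag}(b_1,-b_2,0,\dots,0)$. By (3.2) and Lemma 2.1, for a suitable $\lambda=\lambda(\varepsilon)\in\mathbb R$, the pair $A=e^{\phi D}$, $P=pD$ solves (3.1) provided that
$$s\phi'=p,\qquad p'=F(\phi),\qquad\phi(0)=p(0)=0, \tag{3.5}$$
with
$$F(\phi)=\frac{e^{2b_2\phi}}{(1+\varepsilon e^{(b_1+b_2)\phi})^2}.$$
This function is positive and bounded, so the solution is global and $p$ increases. From $F\le e^{2b_2\phi}$ we also get $\phi(s_1)\le1$ for $s_1=e^{-2b_2}$, whatever $\varepsilon$ is.

Let $Q=2/(b_1-b_2)$, and suppose that $p\le Q$ everywhere. Then $\phi\le1+Q\log^+(4Q/s_1)$ on $[0,4Q]$. For small $\varepsilon$, this gives $F(\phi)\ge1/2$ on that interval, and so $p(4Q)\ge2Q$, a contradiction. Hence $\operatorname{tr}P\ge2$ for large $s$.

**Case 3: $K=2\,\partial_1W_{\rm edge}\,e_1$.**

We have $\partial_{11}W_{\rm edge}=|x|^{-2}\cos4\varphi$, and $\partial_{12}W_{\rm edge}$ is odd in $x_1$. Take
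$$h=\frac{1-h_\varepsilon}{4\pi\varepsilon},\qquad A=\operatorname{diag}(e^\phi,1),\qquad P=\operatorname{diag}(p,0).$$
By (3.2) and (3.4), the system (3.1) reduces to (3.5) with
$$F(\phi)=\frac{1-\varepsilon e^\phi}{(1+\varepsilon e^\phi)^3}.$$
Since $|F|\le\min\{1,(\varepsilon e^\phi)^{-2}\}$, the solution is global and $\phi\le s$. While $\varepsilon e^\phi\le1/2$, we have $F\ge1/7$. So $\varepsilon e^\phi$ first reaches $1/2$ at a finite $s_1\ge\log(1/(2\varepsilon))$, and $p_1:=p(s_1)\ge s_1/7$.

Take $\varepsilon$ so small that $p_1>112$. Beyond $s_1$, as long as $p\ge p_1/2$, we have $\varepsilon e^\phi\ge\frac12(s/s_1)^{p_1/2}$, and therefore
$$|p(s)-p_1|\le4\int_{s_1}^\infty(\zeta/s_1)^{-p_1}\,d\zeta=\frac{4s_1}{p_1-1}\le56<\frac{p_1}2 .$$
Thus $\operatorname{tr}P=p>p_1/2$ for all $s\ge s_1$. ∎

## 4. Construction of a singular solution of (2.1)

The next proposition converts an admissible profile into a blow-up.

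**Proposition 4.1.** *Assume (HK), and let $h$ be smooth, positive, and admissible. There are $\gamma_0,\vartheta>0$, depending only on $K$ and $h$, for which the conclusions of Theorem 1.1 hold for equation (2.1).*

*Proof of Theorems 1.1 and 1.3 and of Corollary 1.2, granted Proposition 4.1.* Lemmas 3.1 and 3.2 provide $h$ for both equations, so only the density statement remains.

Choose $\gamma<\min\{\gamma_0,N/p\}$. Approximate $f$ in $L^p$ by a probability density $g\in C_c^\infty$. Let $\chi\geq0$ be a cut-off equal to $1$ near $0$, and put
$$\mu^*=(1-m_r)\,g+\gamma|x|^{-\gamma}h(x)\chi(x/r),$$
where $m_r$ is the mass of the last term. For small $r$, this is a probability density close to $f$ in $L^p$. The required datum is $\mu(t)$, with $t$ close to $T$. ∎

To prove Proposition 4.1, we reverse time and place the origin at the point that becomes singular. We look for the velocity in a class $\mathscr V$ of fields whose gradient is close to $P(s)/\tau$.

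*Step 1.* We transport $\mu^*$ by an arbitrary $w\in\mathscr V$ and estimate the resulting density.

*Step 2.* We show that the velocity generated by this density again belongs to $\mathscr V$, and we find a fixed point.

**Notation.** Fix $0<\delta<1/4$ such that $\liminf\operatorname{tr}P>1+5\delta$. By (3.3), $\det A\ge c(1+s)^{1+5\delta}$. Differentiating (3.2) and using Lemma 2.1 gives $s|P''|\le C|P|/\det A$. Consequently,
$$|P|+s|P'|+s^2|P''|\le C\kappa(s),\qquad\text{where }\kappa(s):=\min\{s^{1/2},1\}. \tag{4.1}$$

The parameters $\beta$, $s_*\ge1$, $\Theta\ge1$, $\gamma\le1/6$, and $T\le1$ will be chosen in this order. We use three kinds of constants:

- $c$ and $C$ depend only on $K$, $h$, and $\delta$, and so will $\beta$;
- $C_*$ may also depend on $s_*$;
- $\Lambda$ may depend on everything except $T$ and $w$.

Put
$$L(x)=1+|x|^{-\gamma},\qquad s=s(\tau,x)=\tau L(x).$$
Note that $|\nabla\log L|\le\gamma/|x|$. The hypotheses on $\mu^*$ give
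$$\mu^*+|x||\nabla\mu^*|\le C\gamma L+\Lambda,\qquad\big|\mu^*-\gamma|x|^{-\gamma}h\big|\le\Lambda. \tag{4.2}$$
Let $\operatorname{supp}\mu^*\subset B_R$ with $R\ge1$. Our solution will be supported in $B_{2R+1}$. After modifying $b$ outside that ball, we may assume that $b$ has compact support.

The permitted error is
$$\eta(s)=\frac\delta N\Big(\frac s{s_*}\Big)^{1/2}e^{\Theta(s-s_*)}\quad(s\le s_*),\qquad\eta(s)=\frac\delta N\quad(s\ge s_*).$$
For some $\eta_0=\eta_0(s_*,\Theta)>0$, it satisfies
$$\eta_0\kappa\le\eta\le\frac\delta N\kappa,\qquad\text{and, for }s\le s_*,\qquad\int_0^s\eta\,\frac{d\zeta}\zeta\le2\eta(s),\quad\int_0^s\eta\,d\zeta\le\frac{\eta(s)}\Theta. \tag{4.3}$$

Let $\mathscr V$ be the set of continuous fields $w:(0,T]\times\mathbb R^N\to\mathbb R^N$ that vanish at $x=0$, are $C^1$ in $x\ne0$, and satisfy
$$|\tau\nabla w(\tau,x)-P(s)|\le\eta(s), \tag{V1}$$
$$\tau|\nabla w(\tau,x')-\nabla w(\tau,x)|\le\gamma^{1/2}\kappa(s)\Big(\frac{|x'-x|}{|x|}\Big)^\beta\quad\text{for }|x'-x|\le\frac{|x|}2. \tag{V2}$$
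This set is convex. By (V2), it is closed under locally uniform convergence, and the gradients of its elements are jointly continuous for $x\ne0$. By (4.1) and (4.3), it contains $\tau^{-1}P(s)x$ when $\gamma$ is small.

### Step 1. The transported density

**Lemma 4.2.** *There is $\beta\in(0,1)$ such that the following holds for small $\gamma$ and $T$. Each $w\in\mathscr V$ has a flow $X_\tau$, $0\le\tau\le T$, consisting of diffeomorphisms of $\mathbb R^N\setminus\{0\}$, with $X_0=\mathrm{id}$. The push-forward $\rho_\tau=(X_\tau)_\#\mu^*$ is supported in $B_{2R}$, and*
$$[\rho_\tau]_y\le(C\gamma L(y)+\Lambda)\,(1+s)^{-1-2\delta},\qquad s=\tau L(y). \tag{4.4}$$

*Proof. The flow.* By (V1), (4.1), and (4.3),
$$\tau|\nabla w|\le C\kappa(s). \tag{4.5}$$
Applying (V2) along a dyadic chain gives, for $0<\lambda\le1$,
$$\tau|\nabla w(\tau,\lambda x)-\nabla w(\tau,x)|\le C\gamma^{1/2}\kappa(s)\lambda^{-\gamma}(1+|\log\lambda|).$$
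Integrating in $\lambda$, we obtain
$$|\tau w(\tau,x)-P(s)x|\le\big(\eta(s)+C\gamma^{1/2}\kappa(s)\big)|x|. \tag{4.6}$$
The constants in (4.5) and (4.6) do not depend on $\beta$.

For $\tau$ bounded away from $0$, the field $w$ is globally Lipschitz. On compact subsets of $\mathbb R^N\setminus\{0\}$, its $C^1$ norm is $O(\tau^{-1/2})$. Hence a unique trajectory starts from each $x\ne0$ at time $0$. It is $C^1$ in $x$ and never meets the origin.

Conversely, fix $\tau>0$ and $y\ne0$. Let $Y(\sigma)$, $0<\sigma\le\tau$, be the trajectory with $Y(\tau)=y$, and put $\zeta(\sigma)=\sigma L(Y(\sigma))$. By (4.6),
$$\Big|\sigma\frac d{d\sigma}\log|Y|\Big|\le C\kappa(\zeta),\qquad\Big|\sigma\frac d{d\sigma}\log\zeta-1\Big|\le C\gamma\kappa(\zeta)\le\frac12. \tag{4.7}$$
So $\zeta$ increases from $0$ to $s=\tau L(y)$, and
$$\int_0^\tau\kappa(\zeta)\frac{d\sigma}\sigma\le2\int_0^s\kappa(\zeta)\frac{d\zeta}\zeta\le C\log(2+s). \tag{4.8}$$
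It follows that $x=Y(0^+)$ exists and is nonzero, and that
$$\big|\log(|Y(\sigma)|/|y|)\big|\le C\log(2+s),\qquad L(x)\le CL(y)(1+s)^{C\gamma}. \tag{4.9}$$
Thus $X_\tau$ is a diffeomorphism. Where $|Y|\ge1$, we have $\zeta\le2\sigma$, so $\log|Y|$ varies by at most $CT^{1/2}$. This proves the claim about the support.

*The size of the density.* We have $\rho_\tau(y)=\mu^*(x)/J$, where
$$\log J=\int_0^\tau\operatorname{div}w(\sigma,Y(\sigma))\,d\sigma .$$
By (V1), $\sigma\operatorname{div}w\ge\operatorname{tr}P(\zeta)-\delta$. This is at least $1+4\delta$ once $\zeta$ exceeds a fixed constant. For small $\gamma$, (4.5) and (4.7) therefore give $J\ge c(1+s)^{1+3\delta}$. Together with (4.2) and (4.9), this yields
$$\rho_\tau(y)\le\frac{C\gamma L(x)+\Lambda}{J}\le H:=(C\gamma L(y)+\Lambda)(1+s)^{-1-3\delta+C\gamma}. \tag{4.10}$$

*The oscillation of the density.* Let $|y'-y|=d|y|$ with $d\le1/2$, and define $Y'$, $x'$, $J'$ accordingly. As long as $|Y'-Y|/|Y|\le1/2$, estimates (4.5), (4.7), and (4.8) show that this ratio changes by a factor of at most
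$$Z=(2+s)^{C_1},$$
with $C_1\ge1$ independent of $\beta$. We set $\beta=\delta/(2C_1)$.

If $Zd\ge1/2$, then (4.10) at $y$ and at $y'$ gives $|\rho_\tau(y')-\rho_\tau(y)|\le CH(Zd)^\beta$.

If $Zd<1/2$, the ratio stays at most $Zd$ on all of $[0,\tau]$. By (V2), (4.8), and (4.2),
$$|\log J'-\log J|\le C(Zd)^\beta\log(2+s),\qquad|\mu^*(x')-\mu^*(x)|\le(C\gamma L(x)+\Lambda)Zd .$$
The lower bound on $J$ also holds for $J'$. In both cases, therefore,
$$|\rho_\tau(y')-\rho_\tau(y)|\le CH\,(2+s)^{\delta/2}\log(2+s)\,d^\beta .$$
For small $\gamma$, this proves (4.4). ∎

For bounded $s$, we need a finer comparison with the density predicted in Section 3,
$$\rho^0_\tau(y)=\gamma|y|^{-\gamma}\,\frac{h(A(s)^{-1}y)}{\det A(s)},\qquad s=\tau L(y).$$

**Lemma 4.3.** *If $s=\tau L(y)\le s_*$, then*
$$|\rho_\tau(y)-\rho^0_\tau(y)|\le C_*\gamma|y|^{-\gamma}\big(\eta(s)+\gamma^{1/2}\big)+\Lambda .$$

*Proof.* We keep the previous notation and use $\zeta$ as the time variable along the trajectory. Write $e=\eta+\gamma^{1/2}\kappa$. By (4.6), (V1), and (4.7),
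$$\Big|\zeta\frac{dY}{d\zeta}-P(\zeta)Y\Big|\le Ce(\zeta)|Y|,\qquad\Big|\zeta\frac{d\log J}{d\zeta}-\operatorname{tr}P(\zeta)\Big|\le Ce(\zeta).$$
On $[0,s_*]$, the quantities $|A^{\pm1}|$, $J^{\pm1}$, and $(|Y|/|x|)^{\pm1}$ are bounded by $C_*$. We integrate the derivatives of $A^{-1}Y$ and of $\log(J/\det A)$, using (3.1), (3.3), and (4.3). This gives
$$\frac{|A(s)^{-1}y-x|}{|x|}+\Big|\frac1J-\frac1{\det A(s)}\Big|\le C_*\int_0^se\,\frac{d\zeta}\zeta\le C_*\big(\eta(s)+\gamma^{1/2}\big).$$
Moreover, $\big|(|x|/|y|)^{-\gamma}-1\big|\le C_*\gamma$, and $h$ is Lipschitz on $\mathbb S$. The claim follows from $\rho_\tau(y)=\mu^*(x)/J$ and (4.2). ∎

### Step 2. The fixed point

By (4.4), the densities $\rho_\tau$ lie in a bounded subset of $L^{2N}(B_{2R})$ that does not depend on $w$ or $T$. Convolution with $K$ is a compact operator from this space into $C_0(\mathbb R^N)$. Also, by (4.6), every smooth test function $\psi$ satisfies
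$$\Big|\int\psi\,(\rho_\tau-\rho_{\tau'})\Big|\le\Lambda\|\nabla\psi\|_\infty|\log(\tau/\tau')| .$$
Hence the functions $(\tau,x)\mapsto K*\rho_\tau(x)$, for $w\in\mathscr V$, are bounded by $\Lambda$ and locally equicontinuous on $(0,T]\times\mathbb R^N$.

Define the centre $z$ by
$$z'(\tau)=K*\rho_\tau(0)+b(z(\tau)),\qquad z(0)=0 .$$
For small $T$, we have $|z|\le\Lambda T\le1$. The velocity relative to this centre is
$$\Phi w(\tau,x)=K*\rho_\tau(x)-K*\rho_\tau(0)+b(z(\tau)+x)-b(z(\tau)).$$

**Lemma 4.4.** *There are $s_*$, $\Theta$, and $\gamma_0$, depending only on $K$, $h$, and $\delta$, such that $\Phi(\mathscr V)\subset\mathscr V$ whenever $\gamma<\gamma_0$ and $T$ is small enough.*

*Proof.* Let $F(|y|)$ be the right-hand side of (4.4). It satisfies the hypothesis of Lemma 2.2, because $|rF'/F|\le3\gamma\le1/2$. Since $\tau\le s$, we have $\tau\le T^{1/2}\kappa(s)$. Therefore
$$\tau F(|x|)\le(C\gamma+\Lambda T^{1/2})\,\kappa(s). \tag{4.11}$$
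The field $b$ is $C^2$ with compact support, so $[\nabla b(z+\cdot)]_x\le\Lambda$. By (2.3), $\Phi w$ satisfies (V2) as soon as $C\gamma+\Lambda T^{1/2}\le\gamma^{1/2}$.

We turn to (V1). In polar coordinates, use the variable $\zeta=\tau L(y)$, for which
$$d\zeta=-\tau\gamma|y|^{-\gamma}\,\frac{d|y|}{|y|}.$$
By (3.1) and (3.2),
$$\tau\int_{|y|>|x|}k\,\rho^0_\tau=\int_\tau^s\mathscr M_h(A(\zeta))\,d\zeta=P(s)-P(\tau),$$
and $|P(\tau)|\le C\tau$. Hence (2.2) and (4.11) give
$$|\tau\nabla\Phi w-P(s)|\le(C\gamma+\Lambda T^{1/2})\kappa(s)+C\tau\int_{|y|>|x|}\frac{|\rho_\tau-\rho^0_\tau|}{|y|^N}\,dy. \tag{4.12}$$
We estimate the last term over three regions.

*(a) The region $|y|\ge1$.* Here $\rho_\tau\le\Lambda\mathbf 1_{B_{2R}}$ and $\rho^0_\tau\le C\gamma|y|^{-\gamma}$. The contribution is at most $\Lambda\tau\le\Lambda T^{1/2}\kappa(s)$.

*(b) The region $|x|<|y|<1$, $\zeta\le s_*$.* Put $\bar s=\min\{s,s_*\}$. By Lemma 4.3 and (4.3), the contribution is at most
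$$C_*\int_0^{\bar s}(\eta+\gamma^{1/2})\,d\zeta+\Lambda\tau\log\frac{\bar s}\tau\ \le\ \frac{C_*}\Theta\eta(s)+(C_*\gamma^{1/2}+\Lambda T^{1/2})\kappa(s).$$
We have used $\tau\log(\bar s/\tau)\le2(\tau\bar s)^{1/2}$.

*(c) The region $|x|<|y|<1$, $\zeta>s_*$.* This region is empty unless $s>s_*$. In it, $|y|^{-\gamma}\ge1/T-1$, so $\Lambda\le\gamma|y|^{-\gamma}$ when $T$ is small. By (4.4) and the lower bound on $\det A$,
$$\rho_\tau+\rho^0_\tau\le C\gamma|y|^{-\gamma}\zeta^{-1-2\delta}.$$
The contribution is at most $Cs_*^{-2\delta}$.

Altogether,
$$|\tau\nabla\Phi w-P(s)|\le Cs_*^{-2\delta}\,\mathbf 1_{\{s>s_*\}}+\frac{C_*}\Theta\eta(s)+C_*\gamma^{1/2}\kappa(s)+\Lambda T^{1/2}\kappa(s).$$
First choose $s_*$ so that $Cs_*^{-2\delta}\le\delta/(4N)$. Next take $\Theta\geq4C_*$. Then choose $\gamma_0$ so that $C_*\gamma_0^{1/2}\le\eta_0/4$ and the earlier restrictions on $\gamma$ hold. Finally, take $T$ so small that $\Lambda T^{1/2}\le\eta_0/4$. Each of the four terms is now at most $\eta(s)/4$, which proves (V1). ∎

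*Proof of Proposition 4.1.* Give $C((0,T]\times\mathbb R^N;\mathbb R^N)$ the topology of locally uniform convergence. The equicontinuity noted above shows that $\Phi(\mathscr V)$ is relatively compact.

The map $\Phi$ is also continuous. Suppose that $w_j\to w$ in $\mathscr V$. The flows converge pointwise, by Gronwall's lemma and the integrable local bound $O(\tau^{-1/2})$. The densities then converge weakly in $L^{2N}$ for each $\tau$. So their convolutions with $K$ converge uniformly, and the centres converge as well. Thus $\Phi w_j\to\Phi w$ pointwise, and locally uniformly by equicontinuity.

The Schauder–Tychonoff theorem gives $w\in\mathscr V$ with $\Phi w=w$. Put $\tilde\rho_\tau=\rho_\tau(\cdot-z(\tau))$. This is the push-forward of $\mu^*$ by $z(\tau)+X_\tau$, whose velocity field is
$$z'(\tau)+w(\tau,\cdot-z(\tau))=K*\tilde\rho_\tau+b .$$
Hence $\mu(t)=\tilde\rho_{T-t}$ solves (2.1) on $[0,T)$. It is supported in $B_{2R+1}$, where $b$ was not modified. It remains to verify the three assertions.

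*Assertion 1.* Let $\vartheta=2\delta$, and decrease $\gamma_0$ so that $\vartheta\gamma_0\le\beta$. By (4.4),
$$[\rho_\tau]_y\le\Lambda\tau^{-1-2\delta}L(y)^{-2\delta}\le\Lambda\tau^{-1-2\delta}|y|^{\vartheta\gamma}.$$
We use the oscillation bound when $|y'-y|\le|y|/2$, and the pointwise bound otherwise. This gives $\|\rho_\tau\|_{C^{\vartheta\gamma}}\le\Lambda\tau^{-1-2\delta}$. Since $\mu$ is weakly continuous in time, it is a classical solution.

*Assertion 2.* For fixed $y\ne0$, we have $X_\tau^{-1}(y)\to y$ and $J\to1$ as $\tau\to0$. So $\rho_\tau\to\mu^*$ pointwise. Also $\rho_\tau\le\Lambda L\,\mathbf 1_{B_{2R}}$ and $z(\tau)\to0$. Dominated convergence gives the claim for $p<N/\gamma$.

*Assertion 3.* Estimate (4.4) gives $\rho_\tau\le\Lambda/\tau$. For the lower bound, choose $y$ with $\tau L(y)=1$. By (4.5) and (4.7)–(4.9), $J\le C$ and $|x|\le C|y|$. Then (4.2) yields
$$\rho_\tau(y)\ge c\gamma\,(\tau^{-1}-1)\min_{\mathbb S}h-\Lambda .$$
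For small $T$, the right-hand side is at least $1/(\Lambda\tau)$. ∎

*Conclusions and further perspectives.* Among the smooth repulsive kernels of Coulomb homogeneity, only the isotropic ones keep all Hölder continuous densities bounded. The conditions (HFW) give an $L^2$ minimizer and a space-time $L^2$ bound for the flow, but they do not propagate $L^p$ bounds for large $p$.

Three questions remain open here. The first is whether blow-up can occur from $C^\infty$ data; Remark A.2 shows only that smooth solutions obey no bound in terms of a low Hölder norm. The second is to determine, for a given kernel, the exponents $p$ for which $L^p$ bounds do propagate. The third is whether every kernel in (HK) whose divergence is not a multiple of $\delta_0$ has an admissible profile. By Lemma 3.1 and Proposition 4.1, a positive answer would give blow-up for all such equations.

## Appendix A. Uniqueness of bounded solutions

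The following estimate is standard. We use the Lagrangian argument of Marchioro and Pulvirenti [17].

**Proposition A.1.** *Assume (HK). Let $\mu,\tilde\mu\ge0$ be weakly continuous distributional solutions of (2.1) on $[0,T']$. Suppose that they have the same mass, are bounded by $M$, and are supported in $B_R$. Then*
$$\sup_{t\le T'}\mathcal W_1(\mu(t),\tilde\mu(t))\le\omega_*\big(\mathcal W_1(\mu(0),\tilde\mu(0))\big).$$
*Here $\mathcal W_1$ is the $1$-Wasserstein distance, and $\omega_*$ is a modulus of continuity depending only on $K$, $b$, $M$, $R$, $T'$, and the mass. In particular, the two solutions coincide if their initial data do.*

*Proof.* We may assume that the mass is $1$. Let $\omega(r)=r\log(e+1/r)$, which is concave. Splitting the integral at $|y-x|=2|x-x'|$ gives
$$\int_{B_R}|K(x-y)-K(x'-y)|\,dy\le C\omega(|x-x'|). \tag{A.1}$$
Both velocities are therefore log-Lipschitz. By the superposition principle [1, Theorem 8.2.1], the solutions are transported by their flows $X$ and $\tilde X$.

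Let $\pi$ be an optimal coupling of the initial data, and set
$$d(t)=\int|X_t(x)-\tilde X_t(x')|\,d\pi(x,x') .$$
By (A.1) and Fubini's theorem,
$$\int|K*\mu-K*\tilde\mu|\,d\tilde\mu\le C\int\omega(|X_t-\tilde X_t|)\,d\pi .$$
Together with the log-Lipschitz bound and Jensen's inequality, this gives $d'\le C\omega(d)$. Osgood's lemma concludes the proof. ∎

Thus the data in Theorem 1.1 have no bounded, compactly supported weak solution on $[0,T]$.

**Remark A.2.** Let $V=0$, and mollify the datum $\mu(0)$ of Theorem 1.1. We obtain data in $C_c^\infty$ that are bounded in $C^{\vartheta\gamma}$. Their solutions cannot all exist on $[0,T]$ with a common bound $M$. If they did, their velocities, and hence their supports, would be uniformly bounded. Proposition A.1 would then give $\|\mu(t)\|_\infty\le M$ for every $t<T$, contradicting assertion 3.
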